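# Nonexistence of tensor-triangular residue fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balmer asked in 2010 whether every point of the spectrum of a rigid tensor triangulated category has a tensor-triangular residue field. We show that the answer is no in two of the examples that motivated the question, and we determine exactly which points have one. For the stable module category of a finite group over a perfect field, only finitely many do. For finite spectra, the points without a residue field are those of positive finite height at the prime 2.

## 1. Introduction

A *tt-category* is an essentially small rigid symmetric monoidal triangulated category whose tensor product is exact in each variable. A *tt-functor* is an exact, strong symmetric monoidal functor. No enhancements are assumed.

Following Balmer [Ba10, §4.3], a *field* is a nonzero tt-category in which $X\otimes-$ is faithful for every $X\neq0$. A *residue field* at a prime $\mathcal P$ of a tt-category $\mathcal K$ is a tt-functor to a field whose kernel on objects is $\mathcal P$.

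> **Problem** [Ba10, §4.3]. Does every prime have a residue field?

Balmer, Krause and Stevenson [BKS, Definition 1.1 and Question 1.3] ask for more: a compactly generated target in which, in addition, every object is a coproduct of compact objects. We call this a *BKS field*. Its compact objects form a field in the above sense.

### Previous results

* Residue fields exist for perfect complexes, and Morava K-theories provide them at odd primes. For elementary abelian groups, π-points provide them if the group coproduct is replaced by the restricted Lie coproduct [BC, §3].
* Extending work of Mathew [Ma] and Barthel–Hyslop–Ramzi [BHR], Hyslop [Hy] proved that enhanced rational Schur-finite tt-categories have enough BKS fields.
* Barthel, Hyslop and Ramzi constructed an example showing that the two definitions differ, and that BKS residue fields need not exist [BHR, Proposition 2.31]. They also found obstructions to residue functors with an $\mathbb E_\infty$-enhancement. Neither result excludes residue fields in Balmer's sense.
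* The obvious candidates are known to fail: $K(n)$ is not commutative at $2$, and π-points are usually not monoidal for the group coproduct [BKS, Remark 1.4]. This leaves open whether other functors, to other fields, work.

To my knowledge, Balmer's problem was open. So was the existence of residue fields, in either sense, for finite spectra and for stable module categories of finite groups.

### New results

Let $G$ be a finite group and $k$ a field whose characteristic $p$ divides $|G|$. Put $\mathcal K_G=\operatorname{stmod}(kG)$, with its usual tensor product. Its spectrum is $\operatorname{Proj}H^*(G,k)$ [BCR, Ba05]. For an elementary abelian $p$-subgroup $E\ne1$, put
$$\mathfrak p_E=\ker\bigl(H^*(G,k)\to H^*(E,k)/\sqrt0\bigr).$$
These finitely many points correspond bijectively to the conjugacy classes of such subgroups [Qu].

**Theorem A.**

1. *If $p$ is odd, a point of the spectrum of $\mathcal K_G$ has a residue field if and only if it is $\mathfrak p_E$ for a subgroup $E$ of order $p$.*
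2. *If $p=2$ and $k$ is perfect, a point has a residue field if and only if it is $\mathfrak p_E$ for an elementary abelian $2$-subgroup $E\ne1$.*

For example, the spectrum for $C_p\times C_p$ is $\mathbb P^1_k$. For odd $p$, only its $p+1$ points over $\mathbb F_p$ have residue fields. Even the generic point has none.

**Corollary B.** *For any $k$ of characteristic $p$, every point of the spectrum of $\mathcal K_G$ has a residue field if and only if $G$ has $p$-rank one.*

The primes of the category $\mathrm{SH}^c$ of finite spectra are the kernels $\mathcal P_{p,n}$ of the Morava K-theories $K(n)$ at $p$, for $0\le n\le\infty$ [HS].

**Theorem C.** *The prime $\mathcal P_{p,n}$ has no residue field if $p=2$ and $0<n<\infty$. It has one in all other cases.*

All nonexistence statements are proved for Balmer's weaker notion, while the residue fields that do exist are BKS fields. So the classifications hold for both definitions. The existence statements use standard constructions. The nonexistence statements are new.

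### Method

Schäppi [Sc] constructs flat replacements of multiplicative homology theories by adapting Deligne's construction of fibre functors [De]. A key step is that retractions of a map $\mathbb 1\to Y$ are classified by the algebra
$$\operatorname{colim}(\mathbb 1\to Y\to\operatorname{Sym}^2Y\to\cdots).$$
In his setting the symmetric powers remain dualizable. This lets him prove that the algebra is faithfully flat, so that adjoining a retraction loses no information.

We use this idea in reverse. A residue field forces certain retractions to exist, so it must satisfy every relation imposed by their symmetric powers. We show that the relations in degree $p$ are contradictory. This proves Theorem A(1) and Theorem C. Theorem A(2) follows from a related calculation with a tensor square. For abelian tensor categories, the role of $\operatorname{Sym}^p$ in local splitting was identified by Coulembier [Co].

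## 2. Multiplicative theories

If $X\neq0$ lies in a field, then evaluation $X^\vee\otimes X\to\mathbb 1$ is a split epimorphism and coevaluation is a split monomorphism (see also [BHR, §2]). Indeed, each splits after tensoring with $X$. The adjacent map in its triangle is therefore killed by $X$, and hence is zero.

Let $\mathcal K$ be a stable module category. A *theory* on $\mathcal K$ is a lax symmetric monoidal homological functor $h:\mathcal K\to\mathrm{Ab}$ whose coefficient ring $R=h(\mathbb 1)$ is nonzero. It is *local* if $R$ is local. Localizing a theory at a maximal ideal of $R$ gives a local theory.

Define a category $\mathcal K_h$ with the same objects as $\mathcal K$ and with
$$\mathcal K_h(X,Y)=h(X^\vee\otimes Y).$$
It is obtained by applying $h$ to the internal homs. Thus it is an additive, $R$-linear, symmetric monoidal category with $\operatorname{End}(\mathbb 1)=R$, and there is an additive symmetric monoidal functor $\mathcal K\to\mathcal K_h$.

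The functors $\mathcal K_h(T,-)$ and $\mathcal K_h(-,T)$ take triangles of $\mathcal K$ to long exact sequences. We will use the following consequences.

* The objects that vanish in $\mathcal K_h$ form a thick tensor ideal of $\mathcal K$. A map whose cone lies in this ideal is invertible in $\mathcal K_h$.
* For a triangle $X\to Y\to Z\to\Sigma X$ of $\mathcal K$, three conditions in $\mathcal K_h$ are equivalent: the first map is a split monomorphism, the second is a split epimorphism, and the third is zero. They imply $Y\cong X\oplus Z$.

Let $I_h(X)\subseteq R$ be the image of $h(\mathrm{ev}_X)$. This is the ideal of traces of endomorphisms of $X$ in $\mathcal K_h$. It depends only on the isomorphism class of $X$ in $\mathcal K_h$, it commutes with localization, and
$$I_h(X\oplus Y)=I_h(X)+I_h(Y).$$
Call $X$ *$h$-faithful* if $I_h(X)=R$. In that case $\mathbb 1$ is a retract of $X^\vee\otimes X$ in $\mathcal K_h$.

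## 3. Reduction to elementary abelian groups

We use the following standard facts about supports [Qu; Be, Chapter 5].

* The support of a tensor product is the intersection of the supports.
* The cone of a homogeneous class $\zeta$ has support $V(\zeta)$.
* The support of $\operatorname{Ind}_H^GM$ is the image of the support of $M$.
* The supports of the modules $k[G/E]$, for $E$ an elementary abelian $p$-subgroup, cover the spectrum.

Suppose that $F:\mathcal K_G\to\mathcal F$ is a residue field at $\mathfrak p$. Thus $FX\neq0$ exactly when $\mathfrak p\in\operatorname{supp}X$. Choose an elementary abelian $p$-subgroup $E$ minimal with $\mathfrak p\in\operatorname{supp}k[G/E]$, and a point $\mathfrak q\in\operatorname{Proj}H^*(E,k)$ over $\mathfrak p$. Then $E\neq1$, and $\mathfrak q$ does not come from a proper subgroup of $E$.

**Lemma 3.1.** *For every $M\in\mathcal K_E$ with $\mathfrak q\in\operatorname{supp}M$, there is a local theory $h$ on $\mathcal K=\mathcal K_E$ such that:*

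1. *$k[E/H]\cong0$ in $\mathcal K_h$ for every proper subgroup $H<E$;*
2. *$M$ is $h$-faithful;*
3. *the restriction of every homogeneous $\zeta\in H^*(G,k)\setminus\mathfrak p$ is invertible in $\mathcal K_h$.*

*Proof.* Induction $\mathcal K_E\to\mathcal K_G$ is exact. It is also right adjoint to restriction, hence lax symmetric monoidal. Put
$$h'=\operatorname{Hom}_{\mathcal F}(\mathbb 1,F\operatorname{Ind}(-)),\qquad R'=h'(\mathbb 1).$$
The ring object $F(k[G/E])$ is nonzero, so $R'\neq0$.

By minimality of $E$, the functor $F$ kills all modules induced from proper subgroups of $E$. By the projection formula, all $kE$-modules induced from proper subgroups therefore vanish in $\mathcal K_{h'}$. The same formula shows that $\operatorname{Res}\operatorname{cone}(\zeta)$ vanishes there for $\zeta\notin\mathfrak p$. So (1) and (3) hold for $h'$ and for its localizations.

Let $X=\operatorname{Ind}M$. Then $FX\neq0$, so its evaluation has a section. The unit $\mathrm{id}\to\operatorname{Ind}\operatorname{Res}$ is a monoidal transformation. Applying it to this section shows that $\operatorname{Res}X$ is $h'$-faithful.

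In the Mackey formula for $\operatorname{Res}X$, the summands induced from proper subgroups vanish in $\mathcal K_{h'}$. Hence
$$R'=\sum_{g\in N_G(E)/E}I_{h'}({}^gM).$$
For $g\in N_G(E)$, conjugation gives a monoidal isomorphism $\operatorname{Ind}({}^g-)\cong\operatorname{Ind}$. So each ideal in this sum is the image of $I_{h'}(M)$ under a ring automorphism of $R'$. It follows that $I_{h'}(M)$ is not contained in the Jacobson radical. Let $h$ be the localization of $h'$ at a maximal ideal that does not contain $I_{h'}(M)$. ∎

## 4. The obstruction in odd characteristic

Let $p$ be odd, let $E$ be elementary abelian of rank at least two, and put $\mathcal K=\mathcal K_E$. Choose linearly independent homomorphisms $x,y:E\to\mathbb F_p$. We also regard them as classes in $H^1(E,k)$, and hence as maps $\Sigma^{-1}\mathbb 1\to\mathbb 1$.

Let $Y$ be the module with basis $a,b,e$ and action
$$ga=a,\qquad gb=b,\qquad ge=e+y(g)a+x(g)b.$$
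Put $S^n=\operatorname{Sym}^nY$ and $V=Y/ka$. Symmetric powers are formed in $kE$-modules. Write $m:Y\otimes S^n\to S^{n+1}$ for multiplication, and regard invariant vectors as maps from $\mathbb 1=k$.

Identifying polynomials of degree less than $p$ with functions on $\mathbb F_p$ gives
$$\operatorname{Sym}^{p-1}V\cong k[E/\ker x].\tag{4.1}$$

**Proposition 4.1.** *There is no local theory $h$ on $\mathcal K$ for which $S^{p-2}$ is $h$-faithful and all $k[E/H]$ with $H<E$ vanish in $\mathcal K_h$.*

*Proof.* Suppose that $h$ is such a theory.

**Step 1: the map $a:\mathbb 1\to Y$ has a retraction in $\mathcal K_h$.** The composite
$$S^{p-2}\xrightarrow{a\otimes1}Y\otimes S^{p-2}\xrightarrow{m}S^{p-1}$$
is injective with cokernel (4.1), so it is invertible in $\mathcal K_h$. Thus $a\otimes S^{p-2}$ is a split monomorphism there. Since $\mathbb 1$ is a retract of $S^{p-2}\otimes(S^{p-2})^\vee$, the map $a$ is a split monomorphism as well.

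Choose $r:Y\to\mathbb 1$ in $\mathcal K_h$ with $ra=1$, and put $\ell=rb\in R$. The extension
$$0\to ka\oplus kb\to Y\to k\to0$$
gives the relation $ay+bx=0$ between maps $\Sigma^{-1}\mathbb 1\to Y$. Applying $r$ yields
$$y+\ell x=0.\tag{4.2}$$

**Step 2: powers below $p$.** For $n<p$, symmetrization splits $Y^{\otimes n}\to S^n$. The symmetric map $r^{\otimes n}$ therefore factors uniquely through a map $r_n:S^n\to\mathbb 1$ in $\mathcal K_h$. We have
$$r_{p-1}\circ m=r\otimes r_{p-2},\qquad r_{p-1}\circ(a\,\cdot)=r_{p-2}.\tag{4.3}$$

**Step 3: degree $p$.** Define submodules
$$U\subset Y\otimes S^{p-1},\qquad \bar U\subset V\otimes\operatorname{Sym}^{p-1}V,\qquad Z\subset S^p.$$
The first two consist of the elements whose coefficient of $e\otimes e^{p-1}$ is zero. The third consists of those whose coefficient of $e^p$ is zero. Then $m(U)\subseteq Z$.

Multiplication by $a$ embeds $S^{p-1}$ in $Z$ with cokernel $b\operatorname{Sym}^{p-1}V$. By (4.1) it is invertible in $\mathcal K_h$, so we can define
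$$\rho=r_{p-1}\circ(a\,\cdot)^{-1}:Z\to\mathbb 1.$$
We claim that
$$\rho\circ m=(r\otimes r_{p-1})|_U\quad\text{as maps }U\to\mathbb 1\text{ in }\mathcal K_h.\tag{4.4}$$

Let $\delta$ be the difference of the two sides. By (4.3), it vanishes on $Y\otimes aS^{p-2}$. The kernel $N$ of the surjection $U\to\bar U$ contains this submodule, with quotient $a\otimes\operatorname{Sym}^{p-1}V$. By (4.1), the inclusion $Y\otimes aS^{p-2}\to N$ is invertible in $\mathcal K_h$. Hence $\delta|_N=0$, and the long exact sequence shows that $\delta$ factors through some $\bar\delta:\bar U\to\mathbb 1$.

Consider the module map
$$\partial:Y\otimes Y\otimes S^{p-2}\to U,\qquad u\otimes v\otimes w\mapsto u\otimes vw-v\otimes uw.$$
We have $m\partial=0$. Also $(r\otimes r_{p-1})\partial=0$, by (4.3) and the symmetry of $r\otimes r$. Thus $\delta\partial=0$. The composite of $\partial$ with $U\to\bar U$ factors as
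$$Y\otimes Y\otimes S^{p-2}\xrightarrow{\ \pi\ }\Lambda^2V\otimes\operatorname{Sym}^{p-2}V\xrightarrow{\ \bar\partial\ }\bar U .$$

The Koszul sequence
$$0\to\Lambda^2V\otimes\operatorname{Sym}^{p-2}V\to V\otimes\operatorname{Sym}^{p-1}V\to\operatorname{Sym}^pV\to0$$
shows that $\bar\partial$ is injective with cokernel $b\operatorname{Sym}^{p-1}V$. So $\bar\partial$ is invertible in $\mathcal K_h$.

By Step 1, $Y\to V$ is a split epimorphism in $\mathcal K_h$. Since $2$ and $(p-2)!$ are invertible, so is the composite
$$Y^{\otimes p}\to V^{\otimes p}\to\Lambda^2V\otimes\operatorname{Sym}^{p-2}V.$$
This composite factors through $\pi$, so $\pi$ is a split epimorphism. Now $\bar\delta\,\bar\partial\,\pi=0$ implies $\bar\delta=0$, which proves (4.4).

**Step 4: a second relation.** Multiplication gives a map of extensions
$$\begin{array}{ccccccccc}
0&\to&U&\to&Y\otimes S^{p-1}&\to&k&\to&0\\
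&&\downarrow&&\downarrow&&\|\\
0&\to&Z&\to&S^p&\to&k&\to&0.
\end{array}$$
Let $\theta:\Sigma^{-1}\mathbb 1\to U$ be the connecting map of the first row. By (4.4), the map $\rho m$ extends over $Y\otimes S^{p-1}$. Hence $\rho m\theta=0$.

The map $m\theta$ classifies the second row. Since $x$ and $y$ take values in $\mathbb F_p$, its cocycle is
$$g\longmapsto (ge)^p-e^p=y(g)a^p+x(g)b^p.\tag{4.5}$$
Therefore $\rho(a^p)y+\rho(b^p)x=0$. Evaluating (4.4) on the invariant vectors $a\otimes a^{p-1}$ and $b\otimes b^{p-1}$ gives $\rho(a^p)=1$ and $\rho(b^p)=\ell^p$. So
$$y+\ell^px=0.\tag{4.6}$$

**Step 5: the contradiction.** Equations (4.2) and (4.6) give
$$\prod_{c\in\mathbb F_p}(\ell-c)\cdot x=0.$$
Since $R$ is a local $\mathbb F_p$-algebra, at most one factor is a nonunit. Hence $(\ell-c)x=0$ for some $c\in\mathbb F_p$. By (4.2), the class of the nonzero homomorphism $z=y+cx:E\to\mathbb F_p$ vanishes in $\mathcal K_h$.

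Let $0\to k\to V_z\to k\to0$ be the extension classified by $z$. Its first map has a retraction in $\mathcal K_h$. As in Step 2, so does
$$\mathbb 1\to\operatorname{Sym}^{p-1}V_z\cong k[E/\ker z].$$
The target vanishes in $\mathcal K_h$, so $R=0$. This is a contradiction. ∎

**Proof of Theorem A(1).** Suppose that $\mathfrak p$ has a residue field, and choose $E$ and $\mathfrak q$ as in §3. Assume that $E$ has rank at least two.

The radical of $kE$ lowers the degree in $e$, so its $(p-1)$st power kills $S^{p-2}$. This nonzero module is therefore not free over any cyclic shifted subgroup, over any extension of $k$. Since rank varieties agree with support varieties [AS], it has full support. Lemma 3.1 with $M=S^{p-2}$ now contradicts Proposition 4.1. Hence $|E|=p$ and $\mathfrak p=\mathfrak p_E$.

Conversely, if $|E|=p$, then $\operatorname{StMod}(kE)$ is a BKS field [BKS, §1]. Restriction to it is a residue field at $\mathfrak p_E$. ∎

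*Remark.* With the restricted Lie coproduct, the generators act by derivations and kill $e^p$. The cocycle (4.5) is then replaced by zero and the obstruction disappears, in agreement with [BC]. So two tensor structures on one triangulated category can have the same spectrum and differ in the existence of residue fields.

## 5. The obstruction in characteristic two

Let $p=2$, let $E$ be elementary abelian with basis $g_1,\dots,g_d$, and put $\mathcal K=\mathcal K_E$. Then $A=H^*(E,k)=k[x_1,\dots,x_d]$, where the $x_i$ form the dual basis. Define the additive operator
$$\Theta f=\sum_i x_i(\partial_if)^2,\qquad \partial_i=\partial/\partial x_i.$$
For $f$ homogeneous of positive degree, write
$$\mathbb 1\xrightarrow{f}\mathbb 1\xrightarrow{\iota}C_f\xrightarrow{q}\mathbb 1$$
for its triangle. Suspensions are omitted from the notation in this section.

The next formula is a form of the Langer–Yalçın criterion for productive classes [La, Ya]. We include a proof.

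**Lemma 5.1.** *We have $f\otimes\mathrm{id}_{C_f}=\iota\circ\Theta f\circ q$. In particular, $f^2\otimes\mathrm{id}_{C_f}=0$.*

*Proof.* We work in the derived category of $kE$. Put $z_i=g_i-1$. The complex $I=A\otimes kE$, with differential $d_I=\sum x_iz_i$, is an injective resolution of $k$. Let $J=I\oplus I$ be the cone of multiplication by $f$, with differential
$$d_J(u,v)=(d_Iu+fv,\ d_Iv).$$

Let $D_i$ be the $A$-linear derivation of $A\otimes kE$ given by $D_i(g)=x_i(g)g$. The class $x_i$ classifies the module $V_i$ with basis $1,e$ and action $ge=e+x_i(g)1$. For $T=I$ or $J$, the projection $V_i\otimes T\to T$ has the degreewise equivariant section
$$t\mapsto e\otimes t+1\otimes D_it.$$
So $x_i\otimes\mathrm{id}_T$ is represented by $[d_T,D_i]$, which is multiplication by $x_ig_i$.

On $I$ we have $[d_I,\partial_i]=z_i$, so $x_ig_i$ is homotopic to $x_i$. Thus multiplication by $f$ represents the class $f$, and $J$ represents $C_f$. It follows that $f\otimes\mathrm{id}_J$ is represented by multiplication by
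$$f(x_1g_1,\dots,x_dg_d)=f+\sum_ix_i(\partial_if)z_i+(\text{terms divisible by some }z_iz_j).$$

Multiplication by $f$ on $J$ is null-homotopic, via $(u,v)\mapsto(0,u)$. Moreover,
$$[d_J,\partial_i](u,v)=\bigl(z_iu+(\partial_if)v,\ z_iv\bigr),$$
so $z_i\simeq\iota(\partial_if)q$ on $J$. Since $q\iota=0$, every product $z_iz_j$ is null-homotopic. Substitution gives the first assertion. The second follows from it and $q\iota=0$. ∎

**Proposition 5.2.** *Let $h$ be a local theory on $\mathcal K$ such that all $k[E/H]$ with $H<E$ vanish in $\mathcal K_h$. There is no homogeneous $f$ of positive degree such that $f^2=0$ and $\Theta f$ is invertible in $\mathcal K_h$.*

*Proof.* Suppose that $f$ exists. Put $C=C_f$ and $s=\Theta f$. The functor $\mathcal K\to\mathcal K_h$ factors through the Verdier quotient of $\mathcal K$ by the objects that vanish in $\mathcal K_h$. Triangles of this quotient still give long exact sequences in $\mathcal K_h$.

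In the quotient, $s$ is invertible. So is $x_1$, whose cone is a suspension of $k[E/\ker x_1]$. Hence $\Sigma\mathbb 1\cong\mathbb 1$ and $C^\vee\cong C$ there.

The object $C\otimes C$ is the cone of $f\otimes\mathrm{id}_C=\iota\circ(sq)$. Both $\iota$ and $sq$ have cone $\mathbb 1$. The octahedral axiom gives a triangle
$$\mathbb 1\to C\otimes C\to\mathbb 1\xrightarrow{\,fs^{-1}f\,}\mathbb 1.$$
Its last map vanishes in $\mathcal K_h$. Therefore, in $\mathcal K_h$,
$$C^\vee\otimes C\cong C\otimes C\cong\mathbb 1\oplus\mathbb 1.$$

The $R$-algebra $B=\operatorname{End}_{\mathcal K_h}(C)$ is thus free of rank two. Since $R$ is local, $B$ has a basis containing $1$, so it is commutative. Consider the ring homomorphism
$$B\otimes_RB\to\operatorname{End}_{\mathcal K_h}(C\otimes C).$$
Under duality it becomes the product map
$$\mathcal K_h(\mathbb 1,T)\otimes_R\mathcal K_h(\mathbb 1,T)\to\mathcal K_h(\mathbb 1,T\otimes T)$$
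for $T=C^\vee\otimes C\cong\mathbb 1\oplus\mathbb 1$, so it is bijective. But its source is commutative and its target is $M_2(R)$. This is a contradiction. ∎

The following lemma is in the spirit of Serre's theorem on Steenrod-invariant ideals [Se], but uses only one operation.

**Lemma 5.3.** *Let $k$ be perfect. Let $\mathfrak q\neq0$ be a homogeneous prime of $A$ containing no nonzero $\mathbb F_2$-linear combination of the $x_i$. Then $\Theta f\notin\mathfrak q$ for some homogeneous $f\in\mathfrak q$.*

*Proof.* Otherwise $\Theta\mathfrak q\subseteq\mathfrak q$, by additivity. Let $L$ be the fraction field of $A/\mathfrak q$, and consider the $L$-subspace
$$W=\Bigl\{c\in L^d:\ \sum_ic_i^2x_i=0\Bigr\}.$$
For $c_i\in A$ we have $\Theta(\sum c_i^2x_i)=\sum c_i^4x_i$. After clearing denominators, this shows that $W$ is stable under squaring all coordinates.

Squaring a vector of the reduced echelon basis of $W$ does not change its entries in the pivot columns, so it fixes that vector. These basis vectors therefore have entries in $\mathbb F_2$. The hypothesis on $\mathfrak q$ now forces $W=0$.

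For $f\in\mathfrak q$, the condition $\Theta f\in\mathfrak q$ says that $(\partial_if)_i$ represents an element of $W$. Hence every $\partial_if$ lies in $\mathfrak q$. Take a nonzero homogeneous $f\in\mathfrak q$ of least degree. All its partial derivatives vanish, so it is a square, because $k$ is perfect. Its square root lies in $\mathfrak q$ and has smaller degree, a contradiction. ∎

**Proof of Theorem A(2).** Suppose that $\mathfrak p$ has a residue field, and choose $E$ and $\mathfrak q$ as in §3. We must show that $\mathfrak q=0$.

Suppose not. Since $\mathfrak q$ does not come from a proper subgroup, it contains no nonzero $\mathbb F_2$-linear form. By Lemma 5.3, we can choose homogeneous generators $f_1,\dots,f_t$ of $\mathfrak q$ with $s=\Theta f_1\notin\mathfrak q$. Apply Lemma 3.1 to
$$M=C_{f_1}\otimes\dots\otimes C_{f_t},$$
and let $h$ be the resulting theory.

By Lemma 5.1, each $f_j^2\otimes\mathrm{id}_M$ is zero. Since $M$ is $h$-faithful, each $f_j^2$ vanishes in $\mathcal K_h$. Thus every homogeneous element of $\mathfrak q$ is nilpotent there.

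The graded domain $A/\mathfrak q$ is integral over $H^*(G,k)/\mathfrak p$. Taking the constant term of a homogeneous integral equation of least degree for $s$, we find homogeneous $s'\in A$ and $\zeta\notin\mathfrak p$ with
$$ss'\equiv\operatorname{res}\zeta\pmod{\mathfrak q}.$$
By Lemma 3.1(3), $ss'$ is a unit plus a nilpotent in $\mathcal K_h$. So $s$ is invertible there, contradicting Proposition 5.2. Hence $\mathfrak q=0$ and $\mathfrak p=\mathfrak p_E$.

Conversely, restrict to $E$, and localize $\operatorname{StMod}(kE)$ by inverting all nonzero homogeneous elements of $A$. The result is compactly generated by its unit. The graded endomorphism ring of the unit is the graded fraction field of $A$. Every object is therefore a coproduct of suspensions of the unit, and we obtain a BKS residue field at $\mathfrak p_E$. ∎

**Proof of Corollary B.** If $G$ has $p$-rank one, every point comes from a subgroup of order $p$, and restriction gives a residue field.

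Otherwise $\operatorname{Proj}H^*(G,\mathbb F_p)$ has positive dimension [Qu], and hence infinitely many points. By Theorem A, one of them has no residue field. Choose a point over it in $\operatorname{Proj}H^*(G,k)$. That point has no residue field either, since we could precompose one with extension of scalars. ∎

## 6. Finite spectra

We now prove Theorem C. If $p$ is odd or $n\in\{0,\infty\}$, then $K(n)$ is homotopy commutative. Its homology is a symmetric monoidal exact functor to graded modules over a graded field, which form a BKS field.

From now on let $p=2$ and $0<n<\infty$. A residue field at $\mathcal P_{2,n}$ inverts the odd integers, so we work with finite $2$-local spectra. Put $K=K(n)$. We use two known results.

**(W)** [Wü; see also St]. The spectrum $K$ has an associative product with a Künneth isomorphism. It has a nonzero $K_*$-linear stable derivation $Q$ with $Q^2=0$, such that the symmetry acts on homology by
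$$\tau(u\otimes w)=w\otimes u+v_n\,Qw\otimes Qu.\tag{6.1}$$

**(HS)** [HS]. A map of finite $2$-local spectra that is zero on $K(j)_*$ for all $0\le j\le\infty$ is smash nilpotent. Moreover, there is a finite $M$ with $K_*M\neq0$ and a map $\nu:\Sigma^tM\to M$ that is invertible on $K_*$ and zero on $K(j)_*$ for every $j\neq n$.

The next lemma uses J. Smith's idempotents [Ra, Appendix C].

**Lemma 6.1.** *There is a finite $2$-local spectrum $X$ such that $K_*X$ is nonzero and acyclic for the differential $Q$.*

*Proof.* There are no nonzero phantom maps to $K$, because $K$-cohomology is dual to $K$-homology. So $Q$ acts nontrivially on the cohomology of some finite spectrum. By duality, it acts nontrivially on $V=K_*Z$ for some finite $Z$. If $V$ has rank $d$, then $H(V;Q)$ has rank less than $d$.

Let $\lambda=(d,d-1,\dots,1)$ and $N=|\lambda|$. All hook lengths of $\lambda$ are odd. Dividing its Young symmetrizer by their product gives an idempotent $\varepsilon\in\mathbb Z_{(2)}[\Sigma_N]$. By comparing ranks over $\mathbb Z_{(2)}$ and $\mathbb Q$, we see that $\varepsilon$ is nonzero on $(\mathbb F_2^j)^{\otimes N}$ exactly when $j\ge d$.

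Put $X=\varepsilon Z^{\wedge N}$. Then $K_*X=\varepsilon V^{\otimes N}$, for the action defined by (6.1).

The filtration $V\supset QV\supset0$ induces a $\Sigma_N$-stable filtration of $V^{\otimes N}$. The correction term in (6.1) raises filtration, so the associated graded carries the ordinary permutation action. Hence $\varepsilon V^{\otimes N}\neq0$.

The correction term also vanishes on tensor products of $Q$-cycles. By the Künneth formula,
$$H(K_*X;Q)=\varepsilon\bigl(H(V;Q)^{\otimes N}\bigr)$$
for the ordinary action. This is zero, since $H(V;Q)$ has rank less than $d$. ∎

**End of the proof of Theorem C.** Take $X$ as in Lemma 6.1. Put $Y=X\wedge X^\vee$, with coevaluation $c:\mathbb S\to Y$, and define
$$\varphi:\ \mathbb S\xrightarrow{c\wedge c}Y\wedge Y\longrightarrow\operatorname{cone}(1-\tau).$$
This is the triangulated counterpart of the map $\mathbb 1\to\operatorname{Sym}^2Y$ in the splitting algebra.

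By the Künneth formula, $K_*Y$ is $Q$-acyclic. The cycle $u=c_*(1)$ therefore equals $Qw$ for some $w$. By (6.1),
$$(1-\tau)(w\otimes w)=v_n\,u\otimes u.$$
Hence $K_*\varphi=0$. With $\nu$ as in (HS), the map $\varphi\wedge\nu$ is zero on every Morava K-theory, so it is smash nilpotent.

Suppose that $F$ is a residue field at $\mathcal P_{2,n}$. Since $FX\neq0$, the map $Fc$ has a retraction $r$. The map $r\otimes r$ kills $1-\tau$, so it extends over the cone. This extension is a retraction of $F\varphi$.

Also $F\nu$ is an isomorphism, and $FM\neq0$. Tensor powers of a nonzero object of a field are nonzero. Every tensor power of $F(\varphi\wedge\nu)$ is therefore a split monomorphism with nonzero source. This contradicts smash nilpotence. ∎

Consequently, if $\mathrm{SH}^c\to\mathcal K$ is any tt-functor, no prime of $\mathcal K$ lying over $\mathcal P_{2,n}$ with $0<n<\infty$ has a residue field.

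## References

* [AS] G. Avrunin, L. Scott, *Quillen stratification for modules*, Invent. Math. 66 (1982).
* [Ba05] P. Balmer, *The spectrum of prime ideals in tensor triangulated categories*, J. Reine Angew. Math. 588 (2005).
* [Ba10] P. Balmer, *Tensor triangular geometry*, Proc. ICM Hyderabad (2010).
* [BC] P. Balmer, J. Cameron, *Computing homological residue fields in algebra and topology*, arXiv:2007.04485.
* [BKS] P. Balmer, H. Krause, G. Stevenson, *Tensor-triangular fields: ruminations*, Selecta Math. 25 (2019); arXiv:1707.02167.
* [BHR] T. Barthel, L. Hyslop, M. Ramzi, *Geometric points in tensor triangular geometry*, arXiv:2603.25664.
* [Be] D. Benson, *Representations and Cohomology II*, Cambridge University Press, 1991.
* [BCR] D. Benson, J. Carlson, J. Rickard, *Thick subcategories of the stable module category*, Fund. Math. 153 (1997).
* [Co] K. Coulembier, *Tannakian categories in positive characteristic*, Duke Math. J. 169 (2020).
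* [De] P. Deligne, *Catégories tannakiennes*, The Grothendieck Festschrift II, 1990.
* [HS] M. Hopkins, J. Smith, *Nilpotence and stable homotopy theory II*, Ann. of Math. 148 (1998).
* [Hy] L. Hyslop, *A nilpotence theorem for rational rigid 2-rings of moderate growth*, arXiv:2605.24637.
* [La] M. Langer, *Dyer–Lashof operations on Tate cohomology of finite groups*, arXiv:1003.5595.
* [Ma] A. Mathew, *Residue fields for a class of rational $E_\infty$-rings and applications*, arXiv:1406.4947.
* [Qu] D. Quillen, *The spectrum of an equivariant cohomology ring I, II*, Ann. of Math. 94 (1971).
* [Ra] D. Ravenel, *Nilpotence and Periodicity in Stable Homotopy Theory*, Ann. of Math. Studies 128, 1992.
* [Sc] D. Schäppi, *Flat replacements of homology theories*, arXiv preprint, November 2020.
* [Se] J.-P. Serre, *Sur la dimension cohomologique des groupes profinis*, Topology 3 (1965).
* [St] N. Strickland, *Products on MU-modules*, Trans. Amer. Math. Soc. 351 (1999).
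* [Wü] U. Würgler, *Commutative ring-spectra of characteristic 2*, Comment. Math. Helv. 61 (1986).
* [Ya] E. Yalçın, *Productive elements in group cohomology*, arXiv:1101.3834.
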